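\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\db}{\overline\partial}
\newcommand{\ddb}{i\partial\overline\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lie}{Lie}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

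\begin{document}

\title[Fourier--Szeg\H{o} kernels at all frequencies]
{Fourier--Szeg\H{o} kernels at all frequencies and equivariant Kodaira embedding of CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact CR manifold with a transversal CR action of a circle or, isometrically, of $\R^d$, and let $L$ be a rigid Hermitian CR line bundle. The known asymptotics of the weighted Fourier--Szeg\H{o} kernel of $L^k$ require $L$ to be positive and the frequencies to be small. We remove both restrictions. For positive $L$, each point of $X$ has a convex set of frequencies such that the kernel has a full expansion inside this set and decays exponentially outside it. For a cut-off with arbitrary compact support we find the leading term, with a uniform relative error $O(k^{-1/2})$. The exponent is optimal. As an application we give a necessary and sufficient condition for the equivariant Kodaira maps to be embeddings.
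\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

This paper describes the semi-classical Szeg\H{o} kernel of a CR manifold with a transversal action over the whole range of frequencies. The problem comes from projective embedding. When the Levi form is indefinite or degenerate there may be very few CR functions, and one looks instead for CR sections of high powers of a line bundle $L$.

Hsiao \cite{Hs} and Hsiao, Li and Marinescu \cite{HLM} considered a transversal CR circle action and a positive rigid line bundle. In \cite[Theorem 1.1]{HLM} the Szeg\H{o} kernel of $L^k$ is cut off smoothly to the Fourier modes $|m|\le k\delta$. It is shown that for \emph{sufficiently small} $\delta$ the resulting kernel has a full asymptotic expansion, whatever the Levi form, and an equivariant Kodaira embedding theorem is deduced. Herrmann, Hsiao and Li \cite{HHL} extended both results to $\R$-actions. Recently Hsiao and Yang \cite{HY} treated $\R^d$-actions in codimension $d$, and obtained the scaling limit of the kernel and the embedding theorem. In these works too, $L$ is positive and $\delta$ is small. Fritsch and Heinzner \cite{FH} proved an embedding theorem for compact groups when the quotient carries a weakly negative line bundle.

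At larger frequencies the curvature seen by a Fourier mode changes sign somewhere on $X$, and the global spectral gap used in these papers is no longer available. Local methods still give upper bounds \cite{HM12}. We will see that the true behaviour is governed by a global obstacle problem, and we determine it up to an optimal remainder.

We now fix the setting. Let $(X,T^{1,0}X)$ be a compact connected CR manifold of dimension $2n+d$ and codimension $d$, where $n,d\ge1$, and put $N=n+d$. Let $\R^d$ act by CR automorphisms, with generators $T_1,\dots,T_d$ spanning a complement of $T^{1,0}X\oplus T^{0,1}X$. A circle action is regarded as an action of $\R$. By \cite{BRT}, $X$ is covered by canonical patches with coordinates $(z,\theta)\in\C^n\times\R^d$ in which $T_l=\partial/\partial\theta_l$ and $T^{1,0}X$ is spanned by
\[
Z_j=\frac{\partial}{\partial z_j}-i\sum_{l=1}^d\frac{\partial\beta_l}{\partial z_j}(z)\frac{\partial}{\partial\theta_l},\qquad j=1,\dots,n,
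\]
with $\beta=(\beta_1,\dots,\beta_d)$ real. We fix an invariant Riemannian metric for which the $T_l$ are orthonormal, and $T^{1,0}X$, $T^{0,1}X$ and the span of the $T_l$ are mutually orthogonal. Such a metric exists for every circle or torus action, and whenever there is a positive rigid line bundle.

Let $(L,h)$ be a rigid Hermitian CR line bundle. Thus $L$ has local frames $e$ whose transition functions are CR and annihilated by the $T_l$, and $|e|^2_h=e^{-\varphi(z)}$. For $t\in\R^d$ consider the Hermitian form on $T^{1,0}X$
\[
R_t=R^L-2\sum_lt_l\cL_l,\qquad R^L=\partial\db\varphi,\quad \cL_l=\partial\db\beta_l .
\]
Here $R^L$ is the curvature and the $\cL_l$ are the components of the Levi form. The bundle is called positive if $R^L>0$ on $X$. We do not assume this unless we say so.

For $\alpha\in\R^d$ let $\cH^0_{b,\alpha}(X,L^k)$ be the space of smooth CR sections $f$ of $L^k$ with $T_lf=i\alpha_lf$ for all $l$. Let $S_{k,\alpha}(x,y)$ be the kernel of the orthogonal projection onto it. For a bounded function $\chi$ on $\R^d$ with compact support, the weighted Fourier--Szeg\H{o} kernel is the finite sum
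\begin{equation}\label{e:P}
P_{k,\chi}(x,y)=\sum_\alpha\chi(\alpha/k)\,S_{k,\alpha}(x,y).
\end{equation}
For a circle action which lifts to $L$, the kernel of \cite{HLM} is the case $\chi=\tau_\delta^2$, where $\tau_\delta\in C_0^\infty((-\delta,\delta))$ equals $1$ on $[-\delta/2,\delta/2]$. Our signs make $t$ correspond to $\alpha/k$; in \cite{HLM} both $t$ and the Levi form have the opposite sign. On a canonical patch we read kernels as functions by means of the unit frame $e^{k\varphi/2}e^k$.

\begin{defn}
An invariant function $u:X\to[-\infty,\infty)$ is \emph{$R_t$-psh} if $\varphi-2\ip t\beta+u$ is a plurisubharmonic (psh) function of $z$ in each canonical patch. The \emph{contact set} and the \emph{bulk} are
\begin{align*}
\cC&=\{(x,t)\in X\times\R^d:\ \text{some $R_t$-psh function $u\le0$ vanishes at $x$}\},\\
\cB&=\{(x,t)\in\operatorname{int}\cC:\ R_t(x)>0\}.
\end{align*}
We write $\cC_x,\cB_x\subset\R^d$ for their fibres, and put $X_0=\{x\in X:\cB_x\neq\emptyset\}$.
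\end{defn}

If $R_t>0$ on all of $X$, then $X\times\{t\}\subset\cB$, as one sees by taking $u=0$. In particular \emph{$X_0=X$ when $L$ is positive}. Let $\eta_1,\dots,\eta_d$ be the real one-forms dual to the $T_l$ which vanish on $T^{1,0}X$.

\begin{thm}\label{t:exp}
Let $\chi\in C^\infty_0(\R^d)$.

{\rm(i)} Let $D$ be a canonical patch with a rigid frame, and let $I\supset\supp\chi$ be an open set with $D\times I\Subset\cB$. Then
\begin{equation}\label{e:exp}
P_{k,\chi}(x,y)=\int_Ie^{ik\psi(x,y,t)}g(x,y,t,k)\,dt+O(k^{-\infty})\quad\text{in }C^\infty(D\times D).
\end{equation}
The phase is smooth and satisfies $\psi(x,x,t)=0$, $\Im\psi\ge c|x-y|^2$, and
\[
d_x\psi|_{x=y}=-d_y\psi|_{x=y}=-\Im\db_b\varphi+\textstyle\sum_lt_l\eta_l .
\]
The amplitude vanishes for $t\notin\supp\chi$, and in $C^\infty(D\times D\times I)$ we have
\begin{equation}\label{e:g}
g\sim\sum_{j\ge0}k^{N-j}g_j(x,y,t),\qquad g_0(x,x,t)=(2\pi)^{-N}\chi(t)\,|\det R_t(x)|.
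\end{equation}

{\rm(ii)} If $Q\subset X$ is compact and $Q\times\supp\chi$ does not meet $\cC$, then $|P_{k,\chi}|\le Ce^{-ck}$ on $Q\times X$ for some $c,C>0$.
\end{thm}

Part (i) contains the expansions of \cite{HLM,HHL}, and gives a full expansion for smooth cut-offs in the setting of \cite{HY}. The next theorem shows that over $X_0$ the two cases leave out only the boundary of a convex set. It also treats cut-offs whose support crosses that boundary.

\begin{thm}\label{t:law}
{\rm(i)} For every $x\in X_0$, the set $\cC_x$ is closed and convex, and $\cB_x$ is its interior.

{\rm(ii)} Let $\chi$ be a Lipschitz function with compact support, or the characteristic function of a bounded convex set. Then, uniformly on compact subsets of $X_0$,
\begin{equation}\label{e:law}
P_{k,\chi}(x,x)=k^Nb_\chi(x)+O(k^{N-1/2}),\qquad b_\chi(x)=(2\pi)^{-N}\int_{\cC_x}\chi(t)\det R_t(x)\,dt .
\end{equation}
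The function $b_\chi$ is locally Lipschitz on $X_0$.

{\rm(iii)} There is a three-dimensional $X$, with a free circle action and a positive $L$, such that for $\chi=\tau_\delta^2$ with $\delta$ large the function $b_\chi$ is not $C^1$, and the remainder in \eqref{e:law} is not $O(k^{N-1/2-\epsilon})$ for any $\epsilon>0$.
\end{thm}

Thus the expansion of \cite{HLM} does not persist for all $\delta$, even with different coefficients. Its exact range of validity is as follows.

\begin{cor}\label{c:range}
Let $d=1$ and let $L$ be positive. There are continuous functions $t_-:X\to[-\infty,0)$ and $t_+:X\to(0,\infty]$ with $\cB_x=(t_-(x),t_+(x))$. For an open interval $I$, formulas \eqref{e:exp} and \eqref{e:g} hold near $x$ for every $\chi\in C_0^\infty(I)$ if and only if $I\subset(t_-(x),t_+(x))$.

If the Levi form has eigenvalues of both signs at every point, then the full Szeg\H{o} kernel $S_k$ of $L^k$ satisfies, uniformly on $X$,
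\[
S_k(x,x)=\Big(\frac k{2\pi}\Big)^N\int_{t_-(x)}^{t_+(x)}\det R_t(x)\,dt+O(k^{N-1/2}).
\]
\end{cor}

The functions $t_\pm$ are global objects. In Example \ref{x:kink} there is a point where $t_+$ is finite although $R_t(x)>0$ for all $t>0$.

We turn to embeddings. For a bounded open set $W\subset\R^d$, let $\Phi_{k,W}$ be the Kodaira map of $\bigoplus_{\alpha\in kW}\cH^0_{b,\alpha}(X,L^k)$. In a basis of eigensections it is equivariant for a weighted diagonal action. An immersion or embedding $f:X\to\C\mathbb P^m$ is called CR if $df(T^{1,0}X)=df(\C TX)\cap T^{1,0}\C\mathbb P^m$.

\begin{thm}\label{t:emb}
Let $W\subset\R^d$ be bounded, open and convex. The following are equivalent.
\begin{enumerate}
\item[(a)] For some rigid metric on $L$, the set $\cB_x$ meets $W$ for every $x\in X$.
\item[(b)] $\Phi_{k,W}$ is a CR embedding for all large $k$.
\item[(c)] $\Phi_{k,W}$ is everywhere defined and is a CR immersion for some $k$.
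\end{enumerate}
\end{thm}

For positive $L$, condition (a) holds for every $W\ni0$. This gives the embedding theorems of \cite{HLM,HHL,HY}. Example \ref{x:hir} satisfies (a), but its action admits no positive rigid line bundle.

Our method is to identify the Szeg\H{o} kernel, by a Gaussian transform of Bargmann type, with a Bergman kernel on the complex manifold $X\times\R^d$. Theorem \ref{t:exp} is then a CR counterpart of Berman's results \cite{Be09} on contact sets in projective manifolds; see also \cite{Be10} for pseudoconcave domains. We assume neither projectivity nor a condition on base loci. Both are extracted from the bulk by means of theorems of Popovici \cite{Po} and of Ein, Lazarsfeld, Musta\c{t}\u{a}, Nakamaye and Popa \cite{ELMNP}. The main new step is the control of the free boundary of $\cC$ in Section \ref{s:bdry}, which needs no smoothness of that boundary and allows the curvature to degenerate on it. Related families of envelopes were studied by Ross and Witt Nystr\"om \cite{RW}, and transition layers of width $k^{-1/2}$ along smooth interfaces by Ross and Singer \cite{RS}. We make no claim about \eqref{e:law} outside $X_0$.

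Section \ref{s:prel} sets up the transform and the obstacle problem. Section \ref{s:asy} proves the kernel asymptotics, and Section \ref{s:emb} proves the embedding theorem.

\section{Preliminaries}\label{s:prel}

\subsection{Notations and quoted results}

We describe a possibly singular metric $e^{-\Psi}$ on a holomorphic line bundle by its local weights $\Psi$. We write $K_Z$ for the canonical bundle. For a line bundle $F$ on a projective manifold, $\mathbf B_+(F)$ is the augmented base locus. So $y\notin\mathbf B_+(F)$ means that $F^j\otimes A^{-1}$ has a section not vanishing at $y$, for some ample $A$ and some $j\ge1$. In that case, for any line bundle $F'$, some $F^j\otimes F'$ with $j\geq1$ has a section not vanishing at $y$.

We use the following six results.

\smallskip
\noindent\textbf{(K)} \cite{Ki}. If $u(z,w)$ is psh on $\Omega\times\C^d$ and independent of $\Re w$, then $u$ is convex in $\Im w$, and $\inf_wu$ is psh. Here the constant $-\infty$ counts as psh.

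\smallskip
\noindent\textbf{(D)} \cite[Th\'eor\`eme 5.1]{De}. Let $(Z,\Theta)$ be a Hermitian manifold which becomes Stein after removing a nowhere dense analytic set. Let $\Psi$ be a psh weight on $F$, and let $v\in C_0^\infty(Z,K_Z\otimes F)$. Suppose that $\ddb\Psi\ge\lambda\Theta$ near $\supp\db v$, with $\lambda>0$. Then there is a holomorphic section $s$ with
\[
\int_Z|v-s|^2e^{-\Psi}\le\lambda^{-1}\int_Z|\db v|^2e^{-\Psi},
\]
provided that the right side is finite. (The section is produced on the Stein part, and extends because it is locally square integrable.)

\smallskip
\noindent\textbf{(P)} \cite[Theorem 1.3]{Po}. A line bundle on a compact complex manifold $Z$ is big if it has a psh weight $\Psi$ with $\int_Z(\ddb\Psi)_{\rm ac}^{\dim Z}>0$. Here ``ac'' denotes the absolutely continuous part.

\smallskip
\noindent\textbf{(E)} \cite[Theorem 6.2, Propositions 6.3 and 6.6]{ELMNP}. On a projective manifold, the moving Seshadri constant $\varepsilon(F;y)$ is a continuous function on the real N\'eron--Severi space. It is homogeneous of degree one and vanishes when $y\in\mathbf B_+(F)$. It is at least $j$ if $F$ is a big line bundle generating $j$-jets at $y$.

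\smallskip
\noindent\textbf{(B)} \cite[Theorem 3.4]{Be09}. Let $F$ be a big line bundle on a projective manifold. The largest psh weight below a given smooth weight is locally $C^{1,1}$ outside $\mathbf B_+(F)$.

\smallskip
\noindent\textbf{(HM)} \cite[Theorem 1.6]{HM14}. Let $L$ have a smooth weight $\Phi$ on a Hermitian manifold of dimension $N$, and let $\Pi_k$ be the Bergman projection of $L^k$. Let $V$ be a trivializing coordinate patch which is relatively compact in the set where $\ddb\Phi>0$. Suppose that $\|v-\Pi_kv\|\le Ck^{n_0}\|\db^*\db v\|$ for $v\in C_0^\infty(V,L^k)$ and large $k$. Then, in the unit frame, the kernel of $\Pi_k$ on $V\times V$ is $e^{ik\psi}a+O(k^{-\infty})$, where $a\sim\sum k^{N-j}a_j$ and $\Im\psi(y,y')\ge c|y-y'|^2$. On the diagonal,
\[
\psi=0,\qquad d_y\psi=-d_{y'}\psi=-\Im\db\Phi,\qquad a_0=(2\pi)^{-N}\det(\partial\db\Phi).
\]

\subsection{The complexification and its Bergman kernel}

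Put $Y=X\times\R^d$. We extend the CR structure by $JT_l=-\partial/\partial t_l$. This makes $Y$ a complex manifold of dimension $N$, with holomorphic coordinates
\[
z,\qquad w=\theta-i(\beta(z)+t).
\]
It is the usual equivariant complexification; compare \cite{FH}. The product metric is Hermitian, and we denote its form by $\Theta$. The translations $\mathsf t_a(x,t)=(x,t+a)$ are holomorphic isometries.

The pull-back of $L$ to $Y$ is holomorphic. We give it the weight
\[
\Phi=\varphi+|t|^2,\qquad \omega=\ddb\Phi .
\]
Since $t=-\Im w-\beta$, we have $\partial\db\Phi=R_t+2\sum\partial t_l\wedge\db t_l$. Hence the eigenvalues $\lambda_j$ of $\omega$ at $y=(x,t)$ are those of $R_t(x)$, together with $d$ eigenvalues equal to $1$. Let $\lambda(y)\le1$ be the smallest one. It is concave in $t$. A direct computation also gives
\begin{equation}\label{e:phase}
-\Im\db\Phi\,|_{TX}=-\Im\db_b\varphi+\textstyle\sum_l t_l\eta_l .
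\end{equation}

The action of $\R^d$ lifts to $L$, with the rigid frames invariant. It is isometric on the unit circle bundle of $L\to X$, for the metric defined by the metric of $X$ and the Chern connection. Its closure in the isometry group is therefore a torus $\T$. This torus acts on $(X,L,h)$ by CR automorphisms, and so acts holomorphically on $(Y,L)$, preserving $\Theta$ and $\Phi$.

Let $\Pi_k$ be the Bergman projection of $L^k$ on $Y$. Write $\Pi_k(x,y,t)$ for its kernel at $((x,t),(y,t))$, and $\Pi_k(x,t)=\Pi_k(x,x,t)$. Put $\gamma_k(t)=(k/\pi)^{d/2}e^{-k|t|^2}$.

\begin{lem}\label{l:gauss}
We have $\Pi_k(x,y,t)=\sum_\alpha\gamma_k(t-\alpha/k)\,S_{k,\alpha}(x,y)$.
\end{lem}

\begin{proof}
The Bergman space is the Hilbert sum of its weight spaces under $\T$, and these are the joint eigenspaces of the $T_l$. By the Cauchy--Riemann equations, the holomorphic sections of frequency $\alpha$ are the sections $e^{\ip\alpha t}f(x)$ with $f\in\cH^0_{b,\alpha}(X,L^k)$. Their squared pointwise norm is $e^{|\alpha|^2/k}e^{-k|t-\alpha/k|^2}|f(x)|^2$. Normalizing gives the formula.
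\end{proof}

At each point $y$ of a compact subset of $Y$ we choose \emph{normal coordinates} $\zeta$, on a ball of fixed radius $r_0$, and a holomorphic frame, such that
\begin{equation}\label{e:normal}
\Phi=q(\zeta)+O(|\zeta|^3),\qquad q=\sum\lambda_j|\zeta_j|^2,\qquad dv_Y=2^N(1+O(|\zeta|))\,d\zeta,
\end{equation}
uniformly in $y$. Here $d\zeta$ is Lebesgue measure.

\begin{lem}\label{l:mean}
Let $\lambda_j'\ge\lambda_j$ be positive numbers with $\lambda'=\min\lambda'_j\le1$, and let $r\le r_0$. Every holomorphic function $f$ on $\{|\zeta|<r\}$ satisfies
\[
\int_{|\zeta|<r}|f|^2e^{-k\Phi}dv_Y\ge\frac{(2\pi/k)^N}{\lambda_1'\cdots\lambda_N'}\,|f(0)|^2\Big(1-\frac C{(k\lambda'^3)^{1/2}}-\frac C{k\lambda'r^2}\Big).
\]
\end{lem}

\begin{proof}
The density on the left is at least
\[
2^Ne^{-k\sum\lambda'_j|\zeta_j|^2}\big(1-C|\zeta|-Ck|\zeta|^3-|\zeta|^2/r^2\big)_+ .
\]
This function is invariant under $\zeta\mapsto e^{i\vartheta}\zeta$, so by the mean value inequality we may replace $|f|^2$ by $|f(0)|^2$. Now drop the positive part, and use that the $p$-th moment of the normalized Gaussian is $O((k\lambda')^{-p/2})$.
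\end{proof}

Take $r=r_0$ and $\lambda_j'=\max(\lambda_j,Mk^{-1/3})$ with $M$ large. We obtain, on compact sets and for large $k$,
\begin{equation}\label{e:upper}
\Pi_k(x,t)\le Ck^N\max\big(\lambda(x,t),k^{-1/3}\big)\le Ck^N .
\end{equation}
Cauchy's estimates on balls of radius $k^{-1/2}$ then show that every derivative of $\Pi_k(x,y,t)$ is locally bounded by a power of $k$. On the diagonal they give
\begin{equation}\label{e:deriv}
\|\Pi_k(\cdot,t)\|_{C^j(X)}\le C_jk^{N+j/2}\quad\text{for bounded }t .
\end{equation}
Integrating Lemma \ref{l:gauss} over the diagonal of $X$ shows that the sum \eqref{e:P} is finite.

\subsection{The obstacle problem}

A function $u$ on $Y$ is $\omega$-psh if $\Phi+u$ is psh. Put
\[
U=\sup\{u:\ u\le0,\ u\text{ is $\omega$-psh on }Y\}.
\]
The upper semicontinuous regularization of $U$ is a competitor. So $U$ is itself $\omega$-psh, and it is invariant under $\T$.

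\begin{lem}\label{l:contact}
We have $\cC=\{U=0\}$. This set is closed, its fibres are convex, and $R_t(x)\ge0$ on it. If $(x,a)\in\cC$, then $U(x,t)\ge-|t-a|^2$ for all $t$.
\end{lem}

\begin{proof}
Note that
\begin{equation}\label{e:leg}
\Phi-|t-a|^2=\varphi-2\ip a\beta-2\ip a{\Im w}-|a|^2 .
\end{equation}
So if $u\le0$ is $R_a$-psh, then $u-|t-a|^2$ is $\omega$-psh and is at most $U$. This proves $\cC\subset\{U=0\}$ and the last assertion.

Conversely, by \eqref{e:leg} and (K), the function
\begin{equation}\label{e:ua}
u_a(x)=\inf_t\big(U(x,t)+|t-a|^2\big)\le0
\end{equation}
is $R_a$-psh. Suppose that $U(x,a)=0$. The convex function $U(x,t)+|t-a|^2$ vanishes at $a$ and lies below $|t-a|^2$, so it is nonnegative. Thus $u_a(x)=0$.

Closedness follows from the upper semicontinuity of $U$. Convexity follows by taking convex combinations of the functions in the definition of $\cC$. Finally, a smooth function touching a psh function from above has nonnegative complex Hessian at the point of contact.
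\end{proof}

We shall need to cut down the growth of $U$. For $A>0$ let $U_A$ be the upper semicontinuous regularization of $\sup_{|a|\le A}(u_a-|t-a|^2)$. It is $\omega$-psh, and
\begin{equation}\label{e:trunc}
U_A\le U,\qquad \Phi+U_A\le\varphi+2A|t|,\qquad U_A=U\ \text{ where }\ |t|+\sqrt{-U}\le A .
\end{equation}
For the last property, let $2a$ be a subgradient at $t$ of the convex function $U(x,\cdot)+|\cdot|^2$. Then $U(x,t)=u_a(x)-|t-a|^2$, and so $|t-a|^2\le-U(x,t)$.

\section{Szeg\H{o} kernel asymptotics}\label{s:asy}

\subsection{A spectral gap on the bulk}

The manifold $Y$ is not compact, and we have not assumed that it is K\"ahler. We first show that a nonempty bulk forces enough algebraic structure to solve the $\db$-equation.

\begin{lem}\label{l:cpt}
For every $A>0$ there are a compact connected complex manifold $Z$, containing $Y$ as the complement of an analytic set, and a line bundle $F$ on $Z$ with $F|_Y=L^p$ for some $p\ge1$, with the following property. Every smooth weight on $F$ has the form $p(\varphi+\nu)$ on $Y$, where
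\[
2A|t|-C\le\nu\le C(1+|t|).
\]
\end{lem}

\begin{proof}
For $\xi\in\Lie\T$, the vector field $J\xi$ on $Y$ is invariant under the translations $\mathsf t_a$. Hence it is bounded and complete, and its lift to $L$ is complete too. So the complexification of $\T$ acts on $(Y,L)$.

For $\xi\in\R^d\subset\Lie\T$ we have $dt(J\xi)=-\xi$. Choose a $d$-dimensional subtorus $\T_0$ with Lie algebra close to $\R^d$. Then there is an isomorphism $\iota:\Lie\T_0\to\R^d$ with $|dt(J\xi)+\iota\xi|\le|\iota\xi|/2$ on $Y$. Identifying $X$ with $X\times\{0\}$, we get
\[
\tfrac12|\iota\xi|\le|t(\exp(i\xi)x)|\le\tfrac32|\iota\xi|,\qquad x\in X,\ \xi\in\Lie\T_0 .
\]
Thus $(x,\xi)\mapsto\exp(i\xi)x$ is proper. It is a local diffeomorphism at $\xi=0$, hence everywhere. Points of $X$ have exactly one preimage, so it is a diffeomorphism onto $Y$. Therefore $G=\T_0^\C\cong(\C^*)^d$ acts properly on $Y$, with finite stabilizers, and $GX=Y$.

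Let $\overline G=(\C\mathbb P^1)^d$ and $\Delta=\overline G\setminus G$. Put $\overline Y=(\overline G\times Y)/G$, where $g'(g,y)=(gg'^{-1},g'y)$. A holomorphic slice $S\subset Y$ with finite stabilizer $H$ gives an open subset $(\overline G\times S)/H$ of $\overline Y$. So $\overline Y$ is a normal complex space. It is compact, being the image of $\overline G\times X$, and it contains $Y$ through $(g,y)\mapsto gy$.

Let $m\geq1$ be an integer. Finitely many slices cover the quotient, so some power $p$ of the equivariant bundle $\mathcal O(m\Delta)\boxtimes L$ descends to a line bundle $F$ on $\overline Y$. Let $Z$ be a resolution of $\overline Y$ which is an isomorphism over $Y$.

By compactness, a smooth metric on $F\to Z$ is comparable to a continuous metric over $\overline Y$, and hence to a product metric over $\overline G\times X$. If $g\in\T_0\exp(i\xi)$, the map $g:L_x\to L_{gx}$ changes $\log|\cdot|_h^2$ by $O(|\xi|)$, again by translation invariance. Hence
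\[
\nu(gx)=m\sum_l\log(|g_l|^2+|g_l|^{-2})+O(|\xi|)+O(1),
\]
where the constant in $O(|\xi|)$ does not depend on $m$. It suffices to take $m$ large.
\end{proof}

\begin{lem}\label{l:local}
Let $F$ be a line bundle on a compact connected complex manifold $Z$ of dimension $N$. Suppose that $F$ has a psh weight $\Psi$ which is smooth and strictly psh near $y$. Then there are a projective manifold $Z'$ and a modification $\pi:Z'\to Z$, biholomorphic over a neighbourhood of $y$, such that $\pi^{-1}(y)\notin\mathbf B_+(\pi^*F)$.
\end{lem}

\begin{proof}
By (P), $Z$ is Moishezon. It therefore has an affine Zariski open subset, and (D) applies. Let $\ell$ be the function $\log|\zeta|^2$, cut off to a small coordinate ball centred at $y$. For small $c>0$ the weight $\Psi+c\ell$ is psh, and strictly so on this ball. Apply (D) with the weight $k(\Psi+c\ell)$ to sections $v$ which are supported in the ball and holomorphic near $y$. Then $v-s$ vanishes at $y$ to order greater than $ck-N$. Thus
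\begin{equation}\label{e:jets}
K_Z\otimes F^k\ \text{ generates $\lfloor ck-N\rfloor$-jets at $y$ for large $k$.}
\end{equation}

In particular some meromorphic map $Z\dashrightarrow\C\mathbb P^m$ is an immersion near $y$. Resolve it by a modification $Z_1\to Z$ away from $y$, and take the Stein factorization $Z_1\to Z_2\to\C\mathbb P^m$. The space $Z_2$ is normal and projective. Since $y$ is isolated in its fibre, $Z_1\to Z_2$ is a modification which is biholomorphic over a neighbourhood of the image of $y$. By Hironaka's Chow lemma \cite{Hi} and resolution of singularities, it is dominated by a projective manifold $Z'$ obtained from $Z_2$ by blowing up away from that point.

Now \eqref{e:jets} also holds on $Z'$. A line bundle generating $1$-jets at a point is big. So (E) gives $\varepsilon(\pi^*F+K_{Z'}/k;y)\ge c-(N+1)/k$. Letting $k\to\infty$, we get $\varepsilon(\pi^*F;y)\ge c>0$.
\end{proof}

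Put $Y_0=X_0\times\R^d$.

\begin{thm}\label{t:struct}
Suppose that $\cB\ne\emptyset$.
\begin{enumerate}
\item[(a)] $Y$ becomes Stein after removing a nowhere dense analytic set.
\item[(b)] For each $y\in Y_0$ there are $k_1\ge1$ and a bounded holomorphic section $\sigma$ of $L^{k_1}\otimes K_Y^{-1}$ with $\sigma(y)\ne0$.
\item[(c)] $U$ is locally Lipschitz on $Y_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $y=(x,t_1)\in Y_0$, and choose $(x,t_0)\in\cB$. By Lemma \ref{l:contact}, $U$ is locally bounded on $Y_0$. So for large $A$ we have $U_A=U$ near both points. Take $Z$ and $F$ from Lemma \ref{l:cpt}.

By \eqref{e:trunc}, the weight $p(\Phi+U_A)$ and its translates are locally bounded above in the frames of $F$. They therefore extend to psh weights on $Z$. The pull-back by $\mathsf t_{t_0-t_1}$ is smooth and strictly psh near $y$. Let $\pi:Z'\to Z$ be given by Lemma \ref{l:local}.

For (a), remove from $Z'$ an ample divisor containing the exceptional set and $\pi^{-1}(Z\setminus Y)$.

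For (b), take a section of $\pi^*F^j\otimes K_{Z'}^{-1}$ which does not vanish at $y$. Multiplied by the Jacobian of $\pi$, it descends to a section of $F^j\otimes K_Z^{-1}$. Restrict this section to $Y$, and let $\sigma$ be a Fourier component under $\T$ with $\sigma(y)\ne0$. If $\alpha$ is its frequency and $k_1=pj$, then
\[
|\sigma(x',t)|=|\sigma(x',0)|\,e^{\ip\alpha t-k_1|t|^2/2},
\]
which is bounded on $Y$.

For (c), choose a smooth weight $p(\varphi+\nu)$ on $F$ with $\nu\ge2A|t|+2$. Let $\widetilde\min$ be a smooth function of two variables with $\min-1\le\widetilde\min\le\min$, equal to $\min$ when the arguments differ by at least $1$. Put $\Phi'=\varphi+\widetilde\min(|t|^2,\nu)$. For large $|t|$ this equals $\varphi+\nu$, so $p\Phi'$ is a smooth weight on $F$. By \eqref{e:trunc},
\[
\Phi+U_A\le\Phi'\le\Phi .
\]
Psh weights on $\pi^*F$ descend to $F$. Hence the psh envelope of $p\pi^*\Phi'$ lies between $p(\Phi+U_A)$ and $p(\Phi+U)$. These two agree near $y$, and (B) gives the claim.
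\end{proof}

\begin{thm}\label{t:gap}
For every compact $Q\subset Y_0$ there are constants $C$ and $k_0$ with the following property. If $V\subset Q\cap\cC$ is open and $\omega\ge\lambda\Theta$ on $V$, with $\lambda>0$, then
\[
\|v-\Pi_kv\|^2\le\frac C{k\lambda}\|\db v\|^2,\qquad v\in C_0^\infty(V,L^k),\quad k\ge k_0 .
\]
\end{thm}

\begin{proof}
Choose finitely many bounded sections $\sigma_i$ of $L^{k_i}\otimes K_Y^{-1}$ with no common zero on $Q$. Let $k\ge2\max k_i$. In holomorphic frames, the expression
\begin{equation}\label{e:weight}
\log\sum_i|\sigma_i|^2e^{(k-k_i)(\Phi+U)}
\end{equation}
defines a psh weight on $L^k\otimes K_Y^{-1}$. Its curvature is at least $k\lambda\Theta/2$ on $V$. Subtract from it the smooth weight defined by $\Phi$ and $\Theta$. The difference is bounded above on $Y$ and bounded below on $Q\cap\cC$, uniformly in $k$. So (D) gives a holomorphic section $s$ of $L^k$ with $\|v-s\|^2\le C(k\lambda)^{-1}\|\db v\|^2$.
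\end{proof}

\subsection{Inverting the Gaussian transform}

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$. If $|t-a|\ge\sqrt d$, some coordinate of $t-a$ has modulus at least $1$. Hence
\begin{equation}\label{e:tail}
\gamma_k(t-a)\le e^{-k}\sum_{l,\pm}\gamma_k(t\pm e_l-a),\qquad|t-a|\ge\sqrt d .
\end{equation}

\begin{lem}\label{l:decay}
For $|t|\le A$ we have $\Pi_k(x,t)\le C_Ak^N\big(e^{kU(x,t)}+e^{-k}\big)$.
\end{lem}

\begin{proof}
Put $A'=A+\sqrt d$. By \eqref{e:tail} and \eqref{e:upper}, the terms of Lemma \ref{l:gauss} with $|\alpha|>kA'$ contribute $O(k^Ne^{-k})$.

Let $\Pi'_k$ be the sum of the other terms. None of them decreases when $t$ is replaced by its nearest point in the ball of radius $A'$. So $\Pi_k'\le Ck^N$ on all of $Y$. If $s$ is a unit vector in the corresponding subspace of the Bergman space, then $k^{-1}\log(|s|^2/Ck^N)$ is $\omega$-psh and nonpositive. It is therefore at most $U$. Taking the supremum over $s$ gives $\Pi'_k\le Ck^Ne^{kU}$.
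\end{proof}

\begin{lem}\label{l:invert}
{\rm(a)} Let $\chi\in C_0^\infty(\R^d)$. There are functions $f_k\sim\sum_j(-\Delta/4k)^j\chi/j!$, supported in $\supp\chi$, such that
\[
P_{k,\chi}(x,y)=\int f_k(t)\,\Pi_k(x,y,t)\,dt+O(k^{-\infty})\quad\text{in }C^\infty .
\]

{\rm(b)} For $\chi$ as in Theorem \ref{t:law}(ii), uniformly on $X$,
\[
P_{k,\chi}(x,x)=\int\chi(t)\,\Pi_k(x,t)\,dt+O(k^{N-1/2}).
\]
\end{lem}

\begin{proof}
In (a), let $f_k$ be a Borel sum of the series, where $\Delta$ is the Laplacian of $\R^d$. In (b), let $f_k=\chi$. Put $\rho_k=f_k*\gamma_k-\chi$. By Lemma \ref{l:gauss}, the error to be estimated is $\sum_\alpha\rho_k(\alpha/k)S_{k,\alpha}$.

Let $E$ be the closed $(\sqrt d+1)$-neighbourhood of $\supp\chi$. Then
\[
|\rho_k|\le m_k*\gamma_k,\qquad m_k(t)=C\,1_E(t)\Big(e^{-k}+\sup_{|a-t|\le k^{-1/2}}|\rho_k(a)|\Big).
\]
Within distance $\sqrt d$ of $\supp\chi$, this holds because $\gamma_k$ has a fixed positive mass on the ball of radius $k^{-1/2}$. Elsewhere it follows from \eqref{e:tail}.

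On the diagonal the error is thus at most $\int m_k\Pi_k\,dt\le Ck^N\int m_k$. For a derivative of the error, expand $S_{k,\alpha}$ in an orthonormal basis and use the Cauchy--Schwarz inequality. The polynomial bounds on the derivatives of $\Pi_k$ then bound it by a fixed power of $k$ times $\int m_k$.

In (a), Taylor's formula gives $\sup|\rho_k|=O(k^{-\infty})$, since convolution with $\gamma_k$ is $e^{\Delta/4k}$. If $\chi$ is Lipschitz, then $|\rho_k|\le Ck^{-1/2}$. If $\chi=1_W$ with $W$ bounded and convex, then $|\rho_k(a)|\le Ce^{-k\dist(a,\partial W)^2/2}$. In both of the last two cases $\int m_k=O(k^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exp}]
(i) Let $v\in C_0^\infty(D\times I,L^k)$. The section $\db^*\db v$ is orthogonal to the holomorphic sections. So Theorem \ref{t:gap} gives
\[
\|v-\Pi_kv\|^2\le Ck^{-1}\big(\db^*\db v\,\big|\,v-\Pi_kv\big).
\]
Thus (HM) applies on $D\times I$. Restrict its phase and amplitude to the pairs $((x,t),(y,t))$, and insert them in Lemma \ref{l:invert}(a). This gives \eqref{e:exp} with $g=f_ka$. The stated properties follow from \eqref{e:phase} and $\det(\partial\db\Phi)=\det R_t$.

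(ii) Choose a compact neighbourhood $E$ of $\supp\chi$ such that $Q\times E$ does not meet $\cC$. Then $U\le-c<0$ on $Q\times E$. Since $|\chi|\le C\,1_E*\gamma_k$, Lemmas \ref{l:gauss} and \ref{l:decay} show that $P_{k,|\chi|}(x,x)$ is exponentially small on $Q$ and is $O(k^N)$ on $X$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{The boundary of the contact set}\label{s:bdry}

Fix a compact set $Q\subset X_0$. Choose a compact set $Q_0\subset\cB$ whose projection contains $Q$. For $x\in Q$ let $t_0=t_0(x)$ satisfy $(x,t_0)\in Q_0$. Fix $A\ge1$ with $|t_0|\le A$ throughout. The constants below depend only on these data.

The next lemma says that moving the frequency towards $t_0$ gives enough positivity to move the point in every direction.

\begin{lem}\label{l:move}
There is $c>0$ with the following property. Let $x\in Q$, $|t_1|\le A+1$ and $0<\epsilon\le1$. Put $t=(1-\epsilon)t_1+\epsilon t_0$ and $y=(x,t)$. Then
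\[
U\ge U(x,t_1)\quad\text{on the ball of radius $c\epsilon$ about $y$.}
\]
\end{lem}

\begin{proof}
Set
\[
u=(1-\epsilon)\,U\circ\mathsf t_{t_1-t}+\epsilon\,U\circ\mathsf t_{t_0-t}.
\]
The weighted mean of the two shifts is zero, and $\Phi$ is quadratic in the frequency. Therefore
\[
\Phi+u=(1-\epsilon)(\Phi+U)\circ\mathsf t_{t_1-t}+\epsilon(\Phi+U)\circ\mathsf t_{t_0-t}+\text{const}.
\]
So $u$ is $\omega$-psh, $u\le0$, and $u(y)\ge U(x,t_1)$.

On a fixed neighbourhood of $Q_0$ we have $U=0$ and $\omega\ge c_1\Theta$. Hence $\omega+\ddb u\ge c_1\epsilon\Theta$ on a coordinate ball $\{|\zeta|<3r\}$ of fixed radius about $y$. By Theorem \ref{t:struct}(c), $u$ has a uniform Lipschitz constant $C_1$ there.

Fix a smooth function $\kappa\ge0$ with $\kappa=0$ for $|\zeta|\le r/2$ and $\kappa=1$ for $|\zeta|\ge r$. For $b\in\C^N$ with $|b|\le r/2$, put
\[
u^b(\zeta)=u(\zeta-b)-C_1|b|\,\kappa(\zeta),\qquad|\zeta|<2r .
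\]
Then $\omega+\ddb u^b\ge(c_1\epsilon-C_2|b|)\Theta$, which is nonnegative for $|b|\le c\epsilon$. Also $u^b\le u$ for $r\le|\zeta|<2r$. So $\max(u,u^b)$, extended by $u$, is a nonpositive $\omega$-psh function on $Y$. Its value at $\zeta=b$ is at least $u(y)$.
\end{proof}

For $y=(x,t)$ put
\[
\varrho(y)=\min\{1,\dist(t,\partial\cC_x)\},
\]
with $\varrho=1$ if $\partial\cC_x$ is empty.

\begin{lem}\label{l:bdry}
Let $y=(x,t)$, with $x\in Q$, $|t|\le A$ and $\varrho=\varrho(y)>0$.
\begin{enumerate}
\item[(a)] If $y\in\cC$, then $\lambda(y)\ge c\varrho$, and $\cC$ contains the ball of radius $c\varrho$ about $y$.
\item[(b)] If $y\notin\cC$, then $U(y)\le-c\max(\lambda(y),\varrho)\,\varrho^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c_0>0$ be a lower bound for $\lambda$ on $Q_0$.

(a) The point $t_1=t+\varrho(t-t_0)/2A$ lies in $\cC_x$. We have $t=(1-\epsilon)t_1+\epsilon t_0$ with $\epsilon=\varrho/(2A+\varrho)$. Lemma \ref{l:move} gives the ball. Since $\lambda(x,t_1)\ge0$, concavity gives $\lambda(y)\ge c_0\epsilon$.

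(b) Put $\epsilon=\varrho/4A$ and $y'=(x,(1-\epsilon)t+\epsilon t_0)$. The frequency has moved by at most $\varrho/2$, so $y'\notin\cC$. Write $m=\max(\lambda(y),\epsilon)$ and $\mu=-U(y)$. Suppose that $\mu\le c'm\epsilon^2$. We derive a contradiction when $c'$ is small.

First we show that $\lambda(y')\ge c_1m$, with $c_1$ independent of $c'$. By concavity,
\[
\lambda(y')\ge(1-\epsilon)\lambda(y)+c_0\epsilon .
\]
This suffices if $\lambda(y)\ge\epsilon$. Otherwise $\mu\le c'\epsilon^3$. Apply the mean value inequality to $\Phi+U$, on a disc of radius $r$ about $y$ in the eigendirection of $\lambda(y)$. It gives $-\mu\le\lambda(y)r^2+Cr^3$. With $r=\mu^{1/3}$ we get $\lambda(y)\ge-Cc'^{1/3}\epsilon$. Hence $\lambda(y')\ge c_0\epsilon/2$ for small $c'$.

It follows that there is a ball $\{|\zeta|<c_2\epsilon\}$ about $y'$ on which $-c_3m|\zeta|^2$ is $\omega$-psh. By Lemma \ref{l:move} we may also assume that $U\ge-\mu$ on it. Here $c_2$ and $c_3$ do not depend on $c'$. For small $c'$ we have $-c_3m|\zeta|^2<-\mu$ when $|\zeta|\ge c_2\epsilon/2$. So $\max(U,-c_3m|\zeta|^2)$, extended by $U$, is a nonpositive $\omega$-psh function. It vanishes at $y'$, which contradicts $y'\notin\cC$.
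\end{proof}

\subsection{The remainder estimate}

We keep the notation of Section \ref{s:bdry}.

\begin{thm}\label{t:point}
Let $y=(x,t)$, with $x\in Q$, $|t|\le A$ and $\varrho=\varrho(y)>0$. For all large $k$, uniformly in $y$,
\[
\Big|\Big(\frac{2\pi}k\Big)^N\Pi_k(x,t)-1_\cC(y)\det R_t(x)\Big|\le\frac C{(k\varrho)^{1/2}}+\frac C{(1+k\varrho^2)^{2/3}} .
\]
\end{thm}

\begin{proof}
Write $\mathcal E$ for the left side, and $\lambda=\lambda(y)$. On $\cC$ we have $0\le\det R_t\le C\lambda$. So \eqref{e:upper} gives, in all cases,
\begin{equation}\label{e:crude}
\mathcal E\le C\max(\lambda,k^{-1/3})\le C .
\end{equation}
We may therefore assume that $k\varrho^2\ge1$.

\emph{Case I: $y\notin\cC$.} Put $m=\max(\lambda,\varrho)$. If $m\le k^{-1/3}$, then $k^{-1/3}\le(k\varrho)^{-1/2}$, and \eqref{e:crude} suffices. Otherwise \eqref{e:crude} and Lemmas \ref{l:decay} and \ref{l:bdry}(b) give
\[
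\mathcal E\le C\min\big(m,e^{-ckm\varrho^2}\big)+Ce^{-k}\le Cm^{2/3}e^{-ckm\varrho^2/3}+Ce^{-k}\le C(k\varrho^2)^{-2/3}.
\]

\emph{Case II: $y\in\cC$.} Use the normal coordinates \eqref{e:normal}. By Lemma \ref{l:bdry}(a), we can take $r=c\varrho\le\lambda$ such that the ball $\{|\zeta|<r\}$ lies in $\cC$, and such that $\omega\ge\lambda\Theta/2$ and $|\Phi-q|\le q/2$ on it. Put $s=k\lambda r^2$, and note that $s\le k\lambda^3$. Let $M$ be a large constant.

If $s\le M$, then $\lambda\le C/(k\varrho^2)$ and $\varrho\le Ck^{-1/3}$. So \eqref{e:crude} suffices again.

Let $s>M$. Put
\[
I_k=\frac{(2\pi/k)^N}{\det R_t(x)},\qquad\vartheta=(k\lambda^3)^{-1/2}+s^{-1}.
\]
Lemma \ref{l:mean} gives $\Pi_k(x,t)\le I_k^{-1}(1+C\vartheta)$.

For the lower bound, let $v$ be the section whose coefficient in the normal frame is a cut-off function. We take it with values in $[0,1]$, supported in $\{|\zeta|<r\}$, equal to $1$ for $|\zeta|\le r/2$, and with gradient $O(1/r)$. On the ball,
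\[
e^{-k\Phi}\le e^{-kq}+Ck|\zeta|^3e^{-kq/2}.
\]
Estimating Gaussian moments, we obtain
\[
\|v\|^2\le I_k(1+C\vartheta),\qquad
\|\db v\|^2\le\frac C{r^4}\int|\zeta|^2e^{-kq/2}d\zeta\le\frac{CI_k}{r^2s}.
\]
By Theorem \ref{t:gap}, $\|v-\Pi_kv\|^2\le CI_k/s^2$. The section $v-\Pi_kv$ is holomorphic for $|\zeta|<r/2$. So Lemma \ref{l:mean} shows that its value at $y$ has modulus at most $C/s$. Since $\|\Pi_kv\|\le\|v\|$,
\[
\Pi_k(x,t)\ge\frac{|\Pi_kv(y)|^2}{\|v\|^2}\ge I_k^{-1}(1-C\vartheta).
\]
Thus $\mathcal E\le C\lambda\vartheta\le C(k\lambda)^{-1/2}+C(k\varrho^2)^{-1}$. As $\lambda\ge c\varrho$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:law}]
Part (i) follows from Lemmas \ref{l:contact} and \ref{l:bdry}(a).

For (ii), take $A$ so large that the ball $E=\{|t|\le A\}$ contains $\supp\chi$. Since $\cC_x$ is convex, the set $\{t\in E:\varrho(x,t)\le s\}$ has measure at most $C_As$. Hence the integral over $E$ of the bound in Theorem \ref{t:point} is at most
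\[
C\int_0^1\Big((ks)^{-1/2}+(1+ks^2)^{-2/3}\Big)ds\le Ck^{-1/2}.
\]
Together with Lemma \ref{l:invert}(b), this proves \eqref{e:law}.

Let $x,x'\in Q$ with $\dist(x,x')<c\epsilon$. By Lemma \ref{l:move}, $\cC_{x'}$ contains the subset $(1-\epsilon)(\cC_x\cap E)+\epsilon t_0$ of $\cC_x\cap E$. So $(\cC_x\setminus\cC_{x'})\cap E$ has measure $O(\epsilon)$. The same holds with $x$ and $x'$ exchanged. Therefore $b_\chi$ is Lipschitz on $Q$.

Part (iii) is Example \ref{x:kink} below.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:range}]
By Theorem \ref{t:law}(i), $\cB_x$ is an open interval $(t_-(x),t_+(x))$ containing $0$, with closure $\cC_x$. Since $\cB$ is open and $\cC$ is closed, the functions $t_\pm$ are continuous.

If $I\subset\cB_x$, Theorem \ref{t:exp}(i) applies. Otherwise $I\setminus\cC_x$ is a nonempty open set. Take a nonzero $\chi\ge0$ supported in it. The polynomial $t\mapsto\det R_t(x)$ is not zero, so \eqref{e:exp} and \eqref{e:g} would give $P_{k,\chi}(x,x)\ge ck^N$. This contradicts Theorem \ref{t:exp}(ii).

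Under the condition on the Levi form, $\cC\subset\{R_t(x)\ge0\}$ is compact. If $0\ne f\in\cH^0_{b,\alpha}(X,L^k)$, then $k^{-1}\log|f|^2$ is $R_{\alpha/k}$-psh. So $(x,\alpha/k)\in\cC$ at a maximum point $x$ of $|f|$. The Fourier components of an $L^2$ CR section are smooth, by ellipticity of the system $(\db_b,T_1)$. Hence $S_k=P_{k,\chi}$ for any cut-off $\chi$ equal to $1$ on the projection of $\cC$ to $\R$, and \eqref{e:law} applies.
\end{proof}

\begin{ex}\label{x:kink}
Let $M=\C/(2\pi\mathbb Z+2\pi i\mathbb Z)$ and $s=\Re z$. Take a positive line bundle on $M$ with constant curvature. On the universal cover it has the weight $\varphi=\kappa s^2$ for some $\kappa>0$. Put
\[
v(s)=\cos s-\cos2s,\qquad\beta=-\kappa v(s).
\]
Let $X=M\times S^1$, with the CR structure $Z_1=\partial_z-i\beta_z\partial_\theta$ and the metric in which $|Z_1|=1$. The pulled back bundle $L$ is rigid and positive. We have
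\[
\varphi-2t\beta=2\kappa F_t(s),\qquad F_t(s)=s^2/2+tv(s),\qquad R_t=\tfrac\kappa2(1+tv''(s)).
\]

A point $(x,t)$ lies in $\cC$ exactly when the tangent line of $F_t$ at $s$ stays below $F_t$ on $\R$. Indeed, taking the regularized supremum over translations in $\Im z$ reduces the definition of $\cC$ to convex minorants of $F_t$. Conversely, the convex envelope of $F_t$ differs from $F_t$ by a periodic function, because $F_t(s+2\pi)-F_t(s)$ is affine.

The tangent line condition says that $tH(s,s')\le1$ for all $s'$, where
\[
H(s,s')=\frac{2\big(v(s)+v'(s)(s'-s)-v(s')\big)}{(s'-s)^2}.
\]
This function is smooth, tends to $0$ as $|s'|\to\infty$, and satisfies $H(-s,-s')=H(s,s')$. Moreover $H(0,0)=-3$ and $H(0,\pi)>0$. So near $s=0$ the functions $H_\pm(s)=\max_{s'}(\pm H(s,s'))$ are even and positive, and $t_\pm=\pm1/H_\pm$.

Let $H(0,\cdot)$ attain its maximum at $s_0>0$. Then
\[
\partial_sH(0,s_0)=2\big(3+H_+(0)\big)/s_0>0 .
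\]
By evenness, $H_+(s)\ge H_+(0)+c|s|$ for small $s$. Similarly, averaging $-H(\pm s,s_1)$ at a minimum point $s_1$ of $H(0,\cdot)$ gives $H_-(s)\ge H_-(0)-Cs^2$. Hence
\[
t_+(s)\le t_+(0)-c|s|,\qquad t_-(s)\ge t_-(0)-Cs^2 .
\]
Let $\chi=\tau_\delta^2$ with $\delta>2t_+(0)$. Since $R_t=\frac\kappa2(1+3t)+O(s^2)$ for bounded $t$, we get $b_\chi(s)\le b_\chi(0)-c|s|$. So $b_\chi$ is not differentiable at $s=0$.

Suppose that the remainder in \eqref{e:law} were $O(k^{N-1/2-\epsilon})$. Put $p_k(x)=k^{-N}\int f_k(t)\Pi_k(x,t)\,dt$, with $f_k$ as in Lemma \ref{l:invert}(a). Then $\|p_k-b_\chi\|_{C^0}\le Ck^{-1/2-\epsilon}$, while $\|p_k\|_{C^j}\le C_jk^{j/2}$ by \eqref{e:deriv}. Interpolation gives
\[
\|p_{2k}-p_k\|_{C^1}\le C_jk^{\frac12-(\frac12+\epsilon)(1-\frac1j)} .
\]
For large $j$ the exponent is negative. So $p_{2^i}\to b_\chi$ in $C^1$, which is impossible.
\end{ex}

\section{Equivariant Kodaira embedding}\label{s:emb}

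Let $f_j\in\cH^0_{b,\alpha_j}(X,L^k)$ be finitely many sections without common zero. Their Kodaira map extends to the holomorphic map $[e^{\ip{\alpha_j}t}f_j]$ on $Y$. Along $X\times\{0\}$ we have $T^{1,0}Y\cong\C TX/T^{0,1}X$. So the Kodaira map is a CR immersion exactly when its extension is an immersion along $X\times\{0\}$. The extension is then an immersion on all of $Y$, since a translation in $t$ changes it by a diagonal matrix.

\begin{proof}[Proof of Theorem \ref{t:emb}]
The implication (b)$\Rightarrow$(c) is clear.

(a)$\Rightarrow$(b). Here $Y_0=Y$, so $U$ is continuous. For $(x,a)\in\cB$, the psh weight $(\Phi+U)\circ\mathsf t_a$ is strictly psh near $(x,0)$. Averaging finitely many such weights, we get a continuous psh weight $\Psi$ on $L$ with $\ddb\Psi\ge c\Theta$ on a neighbourhood $V$ of $X\times\{0\}$.

Use $\Psi$ in place of $\Phi+U$ in \eqref{e:weight}, with sections $\sigma_i$ having no common zero on $X\times\{0\}$. Add cut-off logarithmic poles $(N+1)\log|\zeta|^2$ at any two points of $X\times\{0\}$. For $k\ge k_0$, with $k_0$ independent of the points, the resulting weight is psh, and strictly so on $V$. By (D), holomorphic sections of $L^k$ on $Y$ take arbitrary $1$-jets at the two points. Finite sums of eigensections are dense among holomorphic sections, by Fourier expansion under $\T$. By compactness, for each $k\ge k_0$ a finite set $\mathcal F_k$ of eigensections of $L^k$ defines a CR embedding.

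It remains to move the frequencies into $kW$. Let $x\in X$, and apply Theorem \ref{t:exp}(i) to a nonzero $\chi\ge0$ supported in $\cB_x\cap W$. We find an eigensection of some $L^p$, with frequency in $pW$, which does not vanish at $x$. By compactness, and after taking powers, we get finitely many eigensections $s_i$ of one power $L^p$ without common zero, with frequencies $pa_i$, $a_i\in W$.

Write $k=jp+l$ with $k_0\le l<k_0+p$. The sections $s_i^jf$, $f\in\mathcal F_l$, define a CR embedding, by the Segre embedding. Their frequencies are $ka_i+O(1)$, and these lie in $kW$ for large $k$. Hence $\Phi_{k,W}$ is a CR embedding.

(c)$\Rightarrow$(a). Let $f_j$ be a basis of eigensections, with frequencies $\alpha_j\in kW$. Choose the rigid metric $h$ for which $\sum|f_j|^2_{h^k}=1$. Put
\[
m(x,t)=\frac1k\log\sum_j|f_j(x)|^2_{h^k}e^{2\ip{\alpha_j}t},\qquad
\mu(x)=\sum_j|f_j(x)|^2_{h^k}\frac{\alpha_j}k\in W .
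\]
The weight $\varphi+m$ is strictly psh, since it comes from the Fubini--Study metric under an immersion. Also $m=2\ip{\mu(x)}t+O(|t|^2)$. Restricting the curvature to $T^{1,0}X$ at $t=0$, we find $R_{\mu(x)}(x)>0$.

Let $\kappa\in C_0^\infty(\R^d)$ equal $1$ near $0$. There is $\epsilon>0$ such that $\varphi+m+2\kappa(t)\ip bt$ is psh for all $|b|<\epsilon$. Fix $x$ and put $a=\mu(x)+b$. By (K), the function
\[
u=\inf_t\big(m(\cdot,t)+2\kappa(t)\ip bt-2\ip at\big)\le0
\]
is $R_a$-psh. At $x$, the convex function under the infimum has a critical point at $t=0$, so $u(x)=0$. Thus $\cC$ contains the open set $\{(x,a):|a-\mu(x)|<\epsilon\}$, and $\mu(x)\in\cB_x\cap W$.
\end{proof}

Our last example shows that the condition $X_0=X$ is strictly weaker than the existence of a positive rigid line bundle.

\begin{ex}\label{x:hir}
We use Hironaka's threefold \cite[Appendix B, Example 3.4.1]{Ha}. Take a projective threefold with an ample divisor $H$, and two smooth curves $C_1,C_2$ in it which meet transversally at exactly two points. Let $M_i$ be obtained by blowing up $C_i$ and then the strict transform of the other curve. Let $M$ be obtained by using the first order near one intersection point and the second order near the other. Then $M$ contains a nonzero effective curve homologous to zero, so it is not K\"ahler.

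Let $E_1,E_2$ be the exceptional divisors, and put $E=E_1-E_2$. For $a\gg b\gg0$ the divisors
\[
A_1=aH-bE_1-E_2,\qquad A_2=aH-E_1-bE_2=A_1+(b-1)E
\]
are ample on $M_1$ and $M_2$ respectively. Let $X$ be the unit circle bundle of $\mathcal O_M(-E)$ for any Hermitian metric, and let $L$ be the pull-back of $\mathcal O_M(A_1)$. Sections of $kA_1+mE$ on $M$ are the CR sections of $L^k$ of frequency $m$.

For large $k$, both $kA_i$ and $kA_i+E$ are very ample on $M_i$. Their sections extend to $M$, since $M$ and $M_i$ agree outside codimension two. They define a CR immersion of $X$ over the open set where $M$ agrees with $M_i$. These two open sets cover $M$, so condition (c) of Theorem \ref{t:emb} holds for a large interval $W$.

Hence $X_0=X$ for a suitable metric on $L$. The asymptotics \eqref{e:law} hold uniformly on $X$, and $X$ embeds equivariantly. On the other hand, no rigid Hermitian line bundle on $X$ has $R_t>0$ everywhere for a fixed $t$, because $R_t$ would descend to a K\"ahler form on $M$.
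\end{ex}

\end{document}
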